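\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\kn}{\kappa_{\rm num}}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exa}[subsection]{Example}

\title[Generalised pairs over non-uniruled varieties]
{Generalised pairs fibred over non-uniruled varieties with fibres of log general type}
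\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,B+M)$ be a complex projective generalised klt pair such that $K_X+B+M$ is big over a non-uniruled variety. We show that the failure of numerical abundance is measured exactly by the orbits of a connected commutative linear group acting on the ample model of a very general fibre. The pair has a numerically good minimal model if and only if this group is trivial. This extends a theorem of Birkar and Chen. It also gives a necessary and sufficient condition for an arbitrary nef generalised klt log divisor to be numerically semi-ample.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Varieties are projective over $\C$ and divisors have rational coefficients. Birkar and Chen \cite[Theorem 1.1]{BC} considered a klt pair $(X,B)$ with $K_X+B$ big over a variety $Z$ of maximal Albanese dimension. They showed that it has a good minimal model and that $\kappa(K_X+B)\ge \dim F+\kappa(Z)$, where $F$ is a general fibre. Both conclusions can fail, even up to numerical equivalence, once a nef divisor is added to $K_X+B$ \cite[\S 4]{Hu}. We determine exactly when they fail and by how much, over every base which is not uniruled.

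Put $\kn(D)=\max\{\kappa(D')\mid D'\equiv D\}$, and let $\kappa_\sigma$ be Nakayama's numerical dimension. A minimal model is \emph{numerically good} if its log divisor is numerically equivalent to a semi-ample divisor.

\begin{thm}\label{t-main}
Let $(X,B+M)$ be a generalised klt pair and let $f\colon X\to Z$ be a contraction onto a normal variety which is not uniruled. Assume that $D=K_X+B+M$ is big$/Z$. Let $F$ be a very general fibre of $f$, let $F^c$ be the ample model of $D|_F$, and let $B_{F^c}$ be the pushdown of $B|_F$.

Then there are a rational fibration $Z\bir T$ with $\dim T\ge \kappa(Z)$ and a connected commutative linear algebraic group $H\subseteq \Aut(F^c,B_{F^c})$ with the following properties.

$(1)$ If $\delta$ is the dimension of a general $H$-orbit in $F^c$, then
$$
\kappa_\sigma(D)=\dim F+\dim T \quad\text{and}\quad \kn(D)=\dim F+\dim T-\delta .
$$

$(2)$ $(X,B+M)$ has a minimal model, and this model is numerically good if and only if $H$ is trivial.

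$(3)$ Replace $X\to Z$ by a suitable higher model, and let $Y\to Z$ be the relative ample model of $D$. The fibre of $Z\to T$ through $f(F)$ is birational to a klt variety $W$ with $K_W\sim_\Q 0$. There are a quasi-\'etale cover $A\times W'\to W$, with $A$ an abelian variety, and an extension of commutative algebraic groups
$$
0\to H\to G\to A\to 0 \quad\text{with}\quad H^0(G,\OO_G)=\C,
$$
such that, away from a subset of codimension at least two in $A\times W'$, the pullback of $Y$ is isomorphic to $(G\times^H F^c)\times W'$.
\end{thm}

\begin{cor}\label{c-main}
In the setting of Theorem \ref{t-main}, assume that $\Aut(F^c,B_{F^c})$ contains neither $\mathbb G_a$ nor $\mathbb G_m$. This holds if $M=0$, and it holds for every $M$ if $F$ is not ruled. Then $(X,B+M)$ has a numerically good minimal model and
$$
\kn(K_X+B+M)\ge \dim F+\kappa(Z).
$$
\end{cor}

For $M=0$ we have $\kn(D)=\kappa(D)$ by \cite{CKP}. So, after taking a Stein factorisation, the theorem of Birkar and Chen is the case of the corollary in which $M=0$ and $Z$ has maximal Albanese dimension. Every connected commutative linear group occurs as $H$, and $H$ can be non-trivial when $X$ is simply connected (Section 7).

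The base of a maximal rationally connected fibration is never uniruled. This gives a criterion in which neither a fibration nor any bigness is assumed.

\begin{thm}\label{t-general}
Let $(X,B+M)$ be a generalised klt pair with $D=K_X+B+M$ nef. Let $X\bir Z$ be the maximal rationally connected fibration and $F$ a very general fibre.

$(1)$ If $D|_F$ is not semi-ample, then $D$ is not numerically semi-ample.

$(2)$ Suppose that $D|_F$ is semi-ample, with associated contraction $F\to F^c$. Then the base of the relative Iitaka fibration of $D$ over $Z$ carries a pair to which Theorem \ref{t-main} applies, with this same $F^c$. The resulting $T$, $H$ and $\delta$ satisfy
$$
\kappa_\sigma(D)=\dim F^c+\dim T,\qquad \kn(D)=\kappa_\sigma(D)-\delta,
$$
and $D$ is numerically semi-ample if and only if $H$ is trivial.
\end{thm}

These results are proved in Section 6, along the following lines. After a weak semistable reduction, the direct images of multiples of the relative log divisor are nef vector bundles, and $D$ dominates their determinants (Section 3). Here we adapt arguments of Viehweg \cite{Vi}, Popa--Schnell \cite{PS} and Fujino \cite{Fu}. We take $T$ to be the largest quotient of $Z$ whose ample divisors are dominated by $D$. Along the fibres of $Z\bir T$ the bundles are numerically flat, and $H$ comes from their monodromy (Section 4). Passing from numerically flat direct images to a locally constant family is an idea from the theory of nef anticanonical divisors, see Cao--H\"oring \cite{CH}. For the link between homogeneous bundles and groups without non-constant functions, see Brion \cite{Br}.

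The main difficulty is to produce sections on $X$ from sections on the fibres over $T$. This needs a nonvanishing theorem for $D$ \emph{minus} a divisor which is ample on $T$ (Section 5). The nef bundles are not semisimple on those fibres, so their positivity passes to quotients, whereas sections come from subbundles. We carry the positivity from the top of a unipotent filtration to its bottom by means of the extension classes.

Earlier extensions of \cite{BC} to ordinary pairs include those of Cao--P\u{a}un \cite{CP} and Hu \cite{Hu}. Good minimal models of ordinary pairs are now provided in general by the preprints \cite{OA1,OA2}. For generalised pairs, Hu \cite[\S 4]{Hu} treats abundant nef parts over bases of maximal Albanese dimension, and numerical nonvanishing is studied in \cite[Theorem 4.1]{BC} and \cite{HL,LP2}. The strongest positive result we know of is the generalised abundance conjecture of Lazi\'c--Peternell \cite{LP1}, proved in \cite{OA3}. It assumes that $K_X+B$ is pseudo-effective. Our results concern what happens without this assumption, where numerical abundance is false. We use \cite{OA2,OA3} only through Theorem \ref{t-input}. When $Z$ has maximal Albanese dimension, Theorem \ref{t-main} does not depend on these preprints (Remark \ref{r-mad}).

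%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Notation and conventions}\label{ss-notation}
A \emph{generalised pair} $(X,B+M)$ consists of a normal variety $X$, a divisor $B\ge 0$, and the pushdown $M$ of a nef divisor on a higher model, with $K_X+B+M$ being $\Q$-Cartier. See \cite{BZ} for their singularities. A generalised klt log divisor plus an ample divisor is $\Q$-linearly equivalent to a klt log divisor. Hence generalised klt pairs have rational singularities and satisfy Kawamata--Viehweg vanishing.

A \emph{contraction} is a morphism $f$ with $f_*\OO=\OO$. An open subset is \emph{large} if its complement has codimension at least two. We often omit pullback symbols for divisors. For pseudo-effective divisors, $D_1\succeq D_2$ means that $D_1-\epsilon D_2$ is pseudo-effective for some $\epsilon>0$, on a variety to which both pull back. This relation is transitive and additive in $D_2$, and it implies $\kappa_\sigma(D_1)\ge\kappa_\sigma(D_2)$ \cite[V.2.7]{Na}.

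On varieties with rational singularities, numerically trivial divisors descend along birational morphisms, so $\kn$ can be computed on a resolution. We call $D$ \emph{num-effective} if $\kn(D)\ge 0$. By pushing forward, this can be tested on a generically finite cover.

We will use the following consequence of \cite[Lemma 3.1]{LP1}. Let $Z\to T$ be a contraction with $Z$ smooth, and let $\lambda$ be a nef divisor which is numerically trivial on the very general fibre. Then there is $Q\equiv 0$ on $Z$ such that $\lambda\sim_\Q Q$ over a dense open subset of $T$.

\subsection{Minimal models}\label{ss-mm}
Let $(X,B+M)$ be generalised klt with log divisor $D$. A \emph{minimal model} is a birational contraction $X\bir X^m$ to a $\Q$-factorial variety with two properties: the pushdown of $D$ is nef, and if $P$ is its pullback to a common resolution, then $D-P$ is effective and exceptional over $X^m$. Thus $P$ is the positive part of $D$ in Nakayama's sense, $\kappa_\sigma(D)=\nu(P)$ and $\kn(D)=\kn(P)$. If $\Theta$ is nef, then
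\begin{equation}\label{e-positive}
D\succeq\Theta \iff P\succeq\Theta ,
\end{equation}
because $N_\sigma(D)\le N_\sigma(D-\epsilon\Theta)$. Chaudhuri \cite{Ch} proved that a nef and abundant generalised klt log divisor is semi-ample. So a minimal model is numerically good if and only if $\kn(D)=\kappa_\sigma(D)$.

Suppose that $D$ is big over $Z$. As in \cite[3.1]{BC}, one can absorb $M$ into the boundary: for small $\eta>0$, the divisor $(1+\eta)D$ is $\Q$-linearly equivalent over $Z$ to a klt log divisor. By \cite{BCHM}, $D$ then has an ample model over $Z$. This model carries an induced generalised klt pair and depends only on the numerical class of $D$.

\begin{thm}\label{t-input}
$(1)$ A generalised klt pair with pseudo-effective log divisor has a minimal model.

$(2)$ Let $(Z,\Delta)$ be a klt pair with $K_Z+\Delta$ pseudo-effective, and let $\lambda$ be a nef divisor on $Z$. Then $(Z,\Delta+\lambda)$ has a numerically good minimal model.
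\end{thm}

Part (1) is \cite[Theorem 1.1]{OA2}. Given (1), part (2) is the form of \cite[Theorem 1.1]{OA3} proved there as assertion $(Z_n)$: on some resolution, the positive part of $K_Z+\Delta+\lambda$ is numerically semi-ample. Together with \cite{BDPP,CKP}, it gives $\kappa(Z)\ge 0$ for every non-uniruled $Z$.

\begin{rem}\label{r-mad}
Suppose that $Z$ has maximal Albanese dimension, so that $\kappa(Z)\ge 0$. We apply (1) only to pairs which are big$/Z$, and for these it follows from \cite[\S 3]{BC}. In (2) it will be enough to treat some positive multiple of $\lambda$. By \cite[Theorem 4.1]{BC} we have $K_Z+\Delta+\lambda\equiv\Gamma\ge 0$. For small $\eta>0$, the pair $(Z,\Delta+\eta\Gamma)$ has a good minimal model by \cite[Theorem 1.1]{BC}. This proves (2) for $\frac{\eta}{1+\eta}\lambda$.
\end{rem}

\subsection{Weak positivity}\label{ss-wp}
Let $\E$ be a torsion-free sheaf and $N$ a $\Q$-Cartier divisor on a normal variety $Z$. We call $\E\langle N\rangle$ \emph{weakly positive} if, for every ample $\Q$-divisor $J$, the sheaf $(S^j\E)^{\vee\vee}(j(N+J))$ is generically generated by global sections for all sufficiently divisible $j$.

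We use the standard properties in \cite[\S\S 1, 3]{Vi}. Nef bundles are weakly positive. Weak positivity is preserved by generically surjective maps, tensor products, pseudo-effective twists and birational pushforwards. For vector bundles it is preserved by surjective pullbacks. It can be tested on a finite cover.

If $f\colon X\to Z$ is equidimensional and $\E\langle N\rangle$ is weakly positive for some $0\ne\E\subseteq f_*\OO_X(\Gamma)$, then $\Gamma+N$ is pseudo-effective.

\subsection{Numerically flat bundles}\label{ss-flat}
A vector bundle is \emph{numerically flat} if it is nef and has numerically trivial determinant. Its dual is then nef too. On a smooth variety such a bundle has a \emph{canonical flat connection}, which corresponds to the zero Higgs field; see \cite[Theorem 1.18]{DPS}, \cite[Corollary 3.10]{Si} and \cite{De}. These connections are compatible with tensor products, duals and pullbacks. Every homomorphism of numerically flat bundles is parallel; in particular, so is every global section. A flat subquotient is again numerically flat, and it inherits its canonical connection.

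A bundle is \emph{unipotent} if it is an iterated extension of trivial bundles. On a variety, unipotent bundles are closed under kernels and cokernels.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positivity of direct images}

In this section $f\colon X\to Z$ is a contraction of relative dimension $d$, and $Z$ may be uniruled. The generalised pair $(X,B+M)$ is only assumed to be generalised klt over the generic point of $Z$. Its log divisor $D$ is big$/Z$. For $Z$ smooth and $k$ sufficiently divisible, put
$$
\E_k=f_*\OO_X(k(D-K_Z)).
$$

\subsection{Prepared fibrations}\label{ss-prepared}
We say that $f$ is \emph{prepared} if $Z$ is smooth, $X$ is $\Q$-factorial, $f$ is toroidal and equidimensional, $\Supp B$ lies in the toroidal boundary, and the nef part descends to $X$. Then $f$ is flat and $\E_k$ is reflexive. By \cite[Theorem 2.1 and \S 4]{AK}, there is a prepared model dominating any given birational models of $X$ and $Z$. As its boundary we take the positive part of the crepant boundary, so $D$ changes only by an effective exceptional divisor.

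Let $f$ be prepared. By \cite[\S 5]{AK}, there is a finite Galois Kawamata cover $\rho\colon Z'\to Z$, with $Z'$ smooth, such that the normalised base change $f'\colon X'\to Z'$ is weakly semistable. This means that it is toroidal and flat with reduced fibres. Let $\tau\colon X'\to X$ be the induced map and $B'$ the pullback of the horizontal part of $B$. Put
$$
L=K_{X'/Z'}+B'+M,\qquad \E'_k=f'_*\OO_{X'}(kL).
$$
The pair $(X',B')$ is klt, since it is toroidal with coefficients less than one.

Duality for the normalisation $\nu\colon X'\to X\times_ZZ'$ embeds $\nu_*\omega_{X'/Z'}$ in the pullback of $\omega_{X/Z}$, and it gives $K_{X'/Z'}\le\tau^*K_{X/Z}$. Hence $\nu_*\OO_{X'}(kL)$ embeds in the pullback of $\OO_X(k(D-K_Z))$. It is enough to check this over the smooth locus of $X$, as $X\times_ZZ'$ is Cohen--Macaulay. By flat base change we obtain
\begin{equation}\label{e-inclusion}
L\le \tau^*(D-K_Z),\qquad \E'_k\subseteq\rho^*\E_k .
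\end{equation}
The subsheaf $\E'_k$ is Galois invariant. Both relations are equalities over a dense open subset of $Z$ which does not depend on $k$.

\begin{prop}\label{p-nef}
Let $h\colon Y'\to Z'$ be the relative ample model of $L$. Then $h$ is flat, $L_{Y'}$ is nef, and $\E'_k$ is a nef vector bundle for all sufficiently divisible $k$.
\end{prop}

\begin{proof}
\emph{Step 1.} Put $n=\dim Z'$ and work near a point $z\in Z'$. Complete the components of the toroidal boundary through $z$ to a system of coordinate hyperplanes $\Delta_1,\dots,\Delta_n$. The fibres of $f'$ are reduced, so $(X',B'+(1-\epsilon)\sum f'^*\Delta_i)$ is klt for $0<\epsilon<1$. Absorbing $M$ as in \ref{ss-mm}, we find $\Omega\ge 0$ such that $(Y',\Omega+(1-\epsilon)\sum h^*\Delta_i)$ is klt.

Pass to a small $\Q$-factorialisation. Each component of the fibre over $z$ lies on all $n$ Cartier divisors $h^*\Delta_i$. By \cite[Theorem 18.22]{K+}, applied after cutting with general hyperplanes, its codimension is at least $(1-\epsilon)n$. Letting $\epsilon\to 0$ shows that $h$ is equidimensional. As $Y'$ is Cohen--Macaulay, $h$ is flat. So for sufficiently divisible $k$, the sheaf $\E'_k=h_*\OO_{Y'}(kL_{Y'})$ is locally free and commutes with base change.

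\emph{Step 2.} Let $X'^{(s)}$ be the $s$-fold fibre product of $X'$ over $Z'$. A superscript $(s)$ on a divisor will denote the sum of its pullbacks from the factors. By \cite[Lemma 6.2]{AK}, $X'^{(s)}\to Z'$ is weakly semistable. Thus $(X'^{(s)},B'^{(s)}+M^{(s)})$ is generalised klt, with log divisor $L^{(s)}+K_{Z'}$. By flat base change and Step 1, the direct image of $\OO(kL^{(s)})$ is $(\E'_k)^{\otimes s}$. The relative ample model of this pair is therefore the fibre product $Y'^{(s)}$, which is consequently generalised klt.

Let $J$ be very ample on $Z'$, and choose $a\ge 0$ with $L_{Y'}+aJ$ nef. Fix a sufficiently divisible $k\ge 2$. If $j>(k-1)sa$, then $(k-1)L_{Y'}^{(s)}+jJ$ is ample. Kawamata--Viehweg vanishing on $Y'^{(s)}$ gives
$$
H^i\big(Z',(\E'_k)^{\otimes s}(K_{Z'}+jJ)\big)=0\quad\text{for } i>0 .
$$
By Castelnuovo--Mumford regularity, this bundle is globally generated when $j>(k-1)sa+n$. Letting $s\to\infty$, we see that $\E'_k\langle (k-1)aJ\rangle$ is nef. Since $\OO(kL_{Y'})$ is a quotient of $h^*\E'_k$, the divisor $L_{Y'}+\frac{k-1}{k}aJ$ is nef. By iteration $L_{Y'}$ is nef. We can then take $a=0$, which shows that $\E'_k$ is nef.
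\end{proof}

\begin{cor}\label{c-wp}
If $Z$ is smooth, then $\E_k$ is weakly positive for all sufficiently divisible $k$, whether or not $f$ is prepared.
\end{cor}

\begin{proof}
For prepared $f$, use \eqref{e-inclusion} and Proposition \ref{p-nef}. In general, the sheaf attached to a prepared model pushes forward to a subsheaf of $\E_k$ of the same rank.
\end{proof}

\subsection{Determinants}\label{ss-det}
Let $f$ be prepared. Fix a sufficiently divisible $m$ such that $\bigoplus_{m|k}\E'_k$ is generated in degree $m$. From now on $k$ is a positive multiple of $m$. By \eqref{e-inclusion} we can write
$$
\det\E_k=\lambda_k+\Xi_k,\qquad \rho^*\lambda_k=\det\E'_k,
$$
with $\lambda_k$ nef and $\Xi_k\ge 0$. The union $\Xi$ of the supports of all the $\Xi_k$ is a reduced divisor. Over $Z\setminus\Xi$ we have $\E'_k=\rho^*\E_k$, because both sheaves are reflexive.

Let $C\to Z'$ be a morphism from a smooth curve. By Riemann--Roch on $Y'_C=Y'\times_{Z'}C$, the number $\lambda_k\cdot C$ is a polynomial in $k$ of degree at most $d+1$. Its coefficient of $k^{d+1}$ is $(L_{Y'}^{d+1}\cdot Y'_C)/(d+1)!$. Put
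$$
\lambda=\lambda_m+\lambda_{2m}+\dots+\lambda_{(d+2)m}.
$$
Since the summands are nef, interpolation has two consequences. First, if $\lambda$ is numerically trivial on a subvariety, then so is every $\lambda_k$. Second, there is $c>0$, independent of $C$, with
\begin{equation}\label{e-leading}
L_{Y'}^{d+1}\cdot Y'_C\le c\,\lambda\cdot C .
\end{equation}

\begin{lem}\label{l-det}
In the setting of \ref{ss-det}, the following hold.

$(1)$ $D-K_Z$ is pseudo-effective, and $D-K_Z\succeq\lambda+\Xi$.

$(2)$ $\E'_k\langle-\epsilon\lambda\rangle$ is weakly positive for some $k$ and some $\epsilon>0$.

$(3)$ If $\Theta$ is a nef divisor on $Z$ and $L\succeq\Theta$, then $\lambda\succeq\Theta$.
\end{lem}

\begin{proof}
For (1) and (2) we use Viehweg's fibre product argument. Fix a multiple $l$ of $m$, let $r$ be the rank of $\E_l$, and put $N=D-K_Z$. The fibre product $X^{(r)}$ over $Z$ is integral and Cohen--Macaulay, and the direct image of $\OO(kN^{(r)})$ is $(\E_k^{\otimes r})^{\vee\vee}$.

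Let $V$ be the normalisation of $X^{(r)}$ and $v\colon V\to Z$ the induced map. On $V$ we have $N^{(r)}=K_{V/Z}+B_V+M^{(r)}$, where $B_V\ge 0$ is the sum of $B^{(r)}$ and the conductor. There is a divisor $\Sigma\ge 0$ on $Z$, independent of $k$, such that
$$
v_*\OO_V(kN^{(r)})\subseteq(\E_k^{\otimes r})^{\vee\vee}(\Sigma),
$$
and this inclusion is generically an equality.

The inclusion $\det\E_l\subseteq(\E_l^{\otimes r})^{\vee\vee}$ gives an effective divisor $\Gamma\sim lN^{(r)}-\det\E_l$ on $V$. For small $\eta>0$, the pair $(V,B_V+\eta\Gamma+M^{(r)})$ is generalised klt over the generic point of $Z$. Apply Corollary \ref{c-wp} to it, and then the generically surjective multiplication map $(\E_k^{\otimes r})^{\vee\vee}\to\E_{kr}$. With $\eta'=\eta/(1+\eta l)$, we find that
$$
\E_{kr}\langle \Sigma-k\eta'\det\E_l\rangle
$$
is weakly positive for all sufficiently divisible $k$. Letting $k\to\infty$ shows that $rN-\eta'(\lambda_l+\Xi_l)$ is pseudo-effective. Using finitely many values of $l$ gives (1).

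Now apply the same argument to $(X',B'+M)$ over $Z'$. The fibre products are normal, so we can take $\Sigma=0$. Thus for each $l=m,\dots,(d+2)m$ there are $k_l$ and $\epsilon_l>0$ such that $\E'_{k_l}\langle-\epsilon_l\lambda_l\rangle$ is weakly positive. Their tensor product maps onto a twist of $\E'_{\sum k_l}$, which gives (2).

For (3), choose $\epsilon>0$ with $L_{Y'}-\epsilon\Theta$ pseudo-effective. Let $C$ be a very general member of a covering family of curves on $Z'$. As $L_{Y'}$ is nef, we have $(L_{Y'}-\epsilon\Theta)\cdot L_{Y'}^d\cdot Y'_C\ge 0$. By \eqref{e-leading}, it follows that $c\,\lambda\cdot C\ge\epsilon b\,\Theta\cdot C$, where $b>0$ is the volume of $L_{Y'}$ on a fibre. We conclude by \cite{BDPP}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The flat structure}

\subsection{The fibration $Z\to T$}\label{ss-setting}
Assume the hypotheses of Theorem \ref{t-main}. On a prepared model, both $K_Z$ and $D-K_Z$ are pseudo-effective. So $D$ is pseudo-effective, and it has a minimal model by Theorem \ref{t-input}. Let $P$ be as in \ref{ss-mm}.

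Consider dominant rational maps $g\colon Z\bir T$ with irreducible general fibre and $T$ smooth, such that $D\succeq\Theta$ for an ample divisor $\Theta$ on $T$. We allow $T$ to be a point. By \eqref{e-positive}, this condition is unchanged on higher models. Choose $g$ with $\dim T$ maximal. Then replace $f$ by a prepared model on which $g$ is a morphism and $X$ dominates the minimal model. We use the notation of Section 3 for this model.

Fix a very general point $z\in Z$, and put $t=g(z)$ and $F=f^{-1}(z)$. A subscript $t$ denotes the fibre over $t$. The ring
$$
R=\bigoplus_{m|k,\ k\ge 0}R_k,\qquad R_k=H^0(F,kD|_F),
$$
is generated by $R_m$, and $F^c=\Proj R$. Its group $\Aut(R)$ of graded automorphisms is a closed subgroup of $GL(R_m)$.

\begin{prop}\label{p-flat}
In the setting of \ref{ss-setting}, $\dim T\ge\kappa(Z)$ and the following hold.

$(1)$ $\lambda_k|_{Z_t}\equiv 0$ for all $k$. There is a birational contraction $Z_t\bir W$ to a klt variety with $K_W\sim_\Q 0$, which identifies a smooth large open subset $W^0\subseteq W$ with an open subset of $Z_t\setminus\Xi$.

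$(2)$ The bundles $\E'_k|_{Z'_t}$ are numerically flat, and their canonical connections descend to $\E_k|_{W^0}$. There is a quasi-\'etale cover $A\times W'\to W$, with $A$ abelian, on which the monodromy factors through a homomorphism $\pi_1(A)\to\Aut(R)$. The Zariski closure $\tilde H$ of its image is connected and commutative.

$(3)$ If $V$ is a finite dimensional algebraic representation of $\tilde H$ and $\V$ is the associated flat bundle on $A$, then $H^0(A,\V)=V^{\tilde H}$.
\end{prop}

\begin{proof}
\emph{Step 1.} Choose $\epsilon>0$ with $(Z,\epsilon\Xi)$ klt. For a rational number $a>0$, whose value plays no role, put
$$
\Lambda=K_Z+\epsilon\Xi+a(\lambda+\Theta).
$$
Lemma \ref{l-det} and the choice of $T$ give $D\succeq\Lambda$. By Theorem \ref{t-input}, $\Lambda$ has a minimal model $Z^m$ on which it is numerically the pullback of an ample divisor $\Theta_1$ by a contraction $Z^m\to T_1$. By \eqref{e-positive} we have $\Theta_1\succeq\Theta$, so $g$ factors rationally through $T_1$. Since $D\succeq\Theta_1$ and $\dim T$ is maximal, $T_1\bir T$ is birational. In particular $\dim T=\kappa_\sigma(\Lambda)\ge\kappa(Z)$.

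Let $W$ be the fibre of $Z^m\to T_1$ over $t$. It is klt, and $Z_t\bir W$ is a birational contraction. The pushdowns to $Z^m$ of $K_Z$, $\Xi$, $\lambda$ and $\Theta$ restrict to pseudo-effective divisors on $W$. A positive combination of them is numerically trivial, so each of them is. Thus $\Xi|_{Z_t}$ is contracted, and $K_W\sim_\Q 0$ because $\kappa(Z)\ge 0$. By the negativity lemma, on a common resolution $\lambda$ is at most the pullback of its pushdown. Hence $\lambda|_{Z_t}\equiv 0$, and (1) follows from \ref{ss-det}.

\emph{Step 2.} The fibre $Z'_t$ is smooth, possibly disconnected. By (1) and Proposition \ref{p-nef}, the bundles $\E'_k|_{Z'_t}$ are numerically flat. By \ref{ss-flat}, their multiplication maps are parallel and their connections are Galois invariant. Over $W^0$ we have $\E'_k=\rho^*\E_k$, so the stabiliser of any point acts trivially on the fibre at that point. The local systems therefore descend to $W^0$. We obtain a representation
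$$
\pi_1(W_{\rm reg})=\pi_1(W^0)\to\Aut(R).
$$

By \cite[Theorem B]{GGK}, there is a quasi-\'etale cover $A\times W'\to W$, where $A$ is abelian and $W'$ is klt with $K_{W'}\equiv 0$ and augmented irregularity zero. Every linear representation of $\pi_1(W'_{\rm reg})$ has finite image \cite[Corollary 13.10]{GGK}. After replacing $W'$ by a quasi-\'etale cover, the monodromy factors through $\pi_1(A)$. After an isogeny of $A$, its Zariski closure is connected. This proves (2).

\emph{Step 3.} Choose a smooth variety $\hat Z$ with generically finite surjections onto $A\times W'$ and onto a component of $Z'_t$, compatible with the maps to $W$. The two local systems on $\hat Z$ with fibre $R_k$, pulled back from $A$ and from $Z'_t$, agree on a dense Zariski open subset. So they agree everywhere.

Any $V$ as in (3) is a subquotient of a sum of tensor products of copies of $R_m$ and $R_m^\vee$. By \ref{ss-flat}, the pullback of $\V$ to $\hat Z$ carries its canonical connection. Hence all sections of $\V$ are parallel, which proves (3).
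\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The nonvanishing}

By the choice of $T$, the divisor $D-\epsilon\Theta$ is pseudo-effective for small $\epsilon$. We now find an effective divisor in such a class.

\begin{thm}\label{t-nv}
In the setting of \ref{ss-setting}, $D-\epsilon\Theta$ is num-effective for some $\epsilon>0$.
\end{thm}

The proof rests on the following lemma, whose notation is independent of \ref{ss-setting}.

\begin{lem}\label{l-nv}
Let $g\colon Z\to T$ be a surjective morphism of smooth varieties, $\E\ne 0$ a nef vector bundle on $Z$, and $N$ a divisor on $T$. Assume that

$(1)$ $\E\langle-N\rangle$ is weakly positive, and

$(2)$ on each component of a very general fibre of $g$, the bundle $\E$ is numerically flat with virtually abelian monodromy.

\noindent Let $f\colon X\to Z$ be a contraction from a variety with rational singularities, and let $\Gamma$ be a Cartier divisor with $\E\subseteq f_*\OO_X(\Gamma)$. Then $\Gamma-N+J$ is num-effective for every ample $\Q$-divisor $J$ on $T$.
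\end{lem}

\begin{proof}
\emph{Step 1.} We may replace $Z$ and $T$ by compatible generically finite covers, and $X$ by a resolution of the main component of the base change. Indeed, the pullback of $J$ is big, and num-effectivity descends.

A flat bundle with abelian monodromy is a direct sum of unipotent bundles twisted by numerically trivial line bundles. The very general fibre of $g$ and the geometric generic fibre are isomorphic as abstract schemes, compatibly with $\E$. So, after a replacement, $g$ is a contraction and on its generic fibre
$$
\E=\bigoplus_i\chi_i\otimes\mathcal W_i
$$
with $\chi_i$ numerically trivial and $\mathcal W_i\neq 0$ unipotent.

After blowing up $Z$, each summand extends to a quotient bundle of $\E$. The determinant of this quotient is nef, and it restricts to a positive power of $\chi_i$. By \ref{ss-notation} and the divisibility of $\Pic^0(Z)$, there is $Q_i\in\Pic^0(Z)$ which agrees with $\chi_i$ up to torsion on the generic fibre. A further cover kills the torsion. Regrouping the summands, we may assume that $\chi_i$ is the restriction of $Q_i$ and that the $\chi_i$ are distinct.

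Finally, by \cite[Theorem 0.3]{AK} we may assume that $g$ is weakly semistable. Now $T$ is smooth, $Z$ has rational singularities, and $g$ is flat with reduced connected fibres. The $Q_i$ are still unitary flat. The nef divisor $\det\E$ has degree zero on every fibre, by flatness. Hence $\E$ is numerically flat on every fibre.

\emph{Step 2.} We record two facts about an arbitrary fibre $Z_u$.

(a) \emph{A non-zero section of a numerically flat bundle on $Z_u$ has no zeros.} Otherwise, as $Z_u$ is reduced and connected, there is a curve on which the section has a zero but does not vanish identically. This contradicts the nefness of the dual bundle.

(b) \emph{For $i\ne j$ there is no non-zero map $Q_j\to Q_i$ on $Z_u$.} By the maximum principle, such a map is parallel for the unitary connections. Then $Q_i\otimes Q_j^{-1}$ has trivial monodromy on $Z_u$, hence on a neighbourhood which retracts onto $Z_u$. So it is trivial on all nearby fibres, contradicting $\chi_i\ne\chi_j$.

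\emph{Step 3.} We work over a large open subset $T^0\subseteq T$, which we shrink finitely many times while keeping it large. Put $\V=g_*(\E\otimes Q_1^{-1})$. Locally on $T$, this is the kernel of a map of vector bundles which computes $H^0$ after any base change. Such a kernel is a subbundle in codimension one. So for $u\in T^0$, the fibre of $\V$ at $u$ injects into $H^0(Z_u,\E\otimes Q_1^{-1})$. By (a), $g^*\V\otimes Q_1$ is a subbundle of $\E$.

The quotient is numerically flat on fibres and has a decomposition of the same kind on the generic fibre. We can therefore repeat the construction, first with $Q_1$ as long as possible and then with the other $Q_j$. We obtain a subbundle $\E_1\subseteq\E$ extending $\chi_1\otimes\mathcal W_1$. On every fibre over $T^0$, the bundle $\E_1$ is an iterated extension of copies of $Q_1$, and $\E/\E_1$ is an iterated extension of the $Q_j$ with $j\ne 1$.

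We claim that $\E_1$ is a direct summand. Let $p\colon\E\to\E_1$ be the projection, defined on the generic fibre. Let $x$ be a local equation of a prime divisor in $T^0$, and let $a\ge 0$ be minimal such that $x^ap$ is regular over its generic point. Suppose that $a>0$. On the fibre over a general point of this divisor, $x^ap$ is then non-zero and kills $\E_1$. So it induces a non-zero map $\E/\E_1\to\E_1$ there, contradicting (b). Thus $p$ is regular.

\emph{Step 4.} Put $\U_0=\E_1\otimes Q_1^{-1}$, and define inductively
$$
\V_i=(g_*\U_i^\vee)^\vee,\qquad \U_{i+1}=\ker(\U_i\to g^*\V_i).
$$
The argument of Step 3, applied to $\U_i^\vee$, shows that $\U_i\to g^*\V_i$ is surjective over $T^0$. On the generic fibre, $g^*\V_i$ is the largest trivial quotient of the unipotent bundle $\U_i$. Hence there is $s\ge 0$ with $\U_s=g^*\V_s\ne 0$.

Let $\mathcal H=(R^1g_*\OO_Z)^\vee$. The connecting homomorphism of
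$$
0\to g^*\V_{i+1}\to\U_i/\U_{i+2}\to g^*\V_i\to 0
$$
gives a map
$$
\theta_i\colon\V_i\otimes\mathcal H\to\V_{i+1}.
$$
This map is generically surjective. Otherwise, on the generic fibre, the pushout of the extension to the cokernel of $\theta_i$ would split. Then $\U_i$ would have a trivial quotient larger than $g^*\V_i$.

Let $e$ be the relative dimension of $g$. Since $Z$ has rational singularities, $\mathcal H$ agrees in codimension one with the Hodge bundle $R^{e-1}g_*\omega_{Z/T}$, and this sheaf is weakly positive \cite{Ko,Sc}.

A very general complete intersection of $e$ sufficiently ample divisors on $Z$ is normal and finite over $T$, and $\E\langle-N\rangle$ remains weakly positive on it. As $g^*\V_0$ is a quotient of $\E\otimes Q_1^{-1}$ over $T^0$, we deduce from \ref{ss-wp} that $\V_0\langle-N\rangle$ is weakly positive. Here sheaves on $T^0$ are extended reflexively to $T$. Using $\theta_0,\dots,\theta_{s-1}$, we conclude that $\V_s\langle-N\rangle$ is weakly positive.

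\emph{Step 5.} Choose $j$ such that $(S^j\V_s)^{\vee\vee}(j(J-N))$ is generically generated by global sections. Through the inclusion $g^*\V_s\subseteq\E\otimes Q_1^{-1}$, these give sections of the vector bundle $S^j\E\otimes Q_1^{-j}(j(J-N))$ on $g^{-1}(T^0)$. This open subset is large, so the sections extend to $Z$. They map to sections of $j(\Gamma-Q_1+J-N)$ on $X$. The images are not all zero, because the $j$-th power of a non-zero local section of $\V_s$ is non-zero on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-nv}]
Consider the generalised klt pair $(X,B+(M+P))$. Its log divisor $D+P$ is big$/Z$ and has positive part $2P$. So it satisfies \ref{ss-setting} with the same $f$ and $g$. We mark the objects attached to it with a superscript $+$.

We have $L^+=L+P$. Since $L$ is pseudo-effective, \eqref{e-positive} gives $L^+\succeq\Theta$. By Lemma \ref{l-det} (3) and (2), there are $k$ and $\epsilon>0$ such that the nef bundle $\E=f'_*\OO_{X'}(kL^+)$ has $\E\langle-2\epsilon\Theta\rangle$ weakly positive. By Proposition \ref{p-flat}, $\E$ is numerically flat with virtually abelian monodromy on the components of $Z'_t$.

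Apply Lemma \ref{l-nv} to $X'\to Z'\to T$ with $N=2\epsilon\Theta$ and $J=\epsilon\Theta$. It shows that $kL^+-\epsilon\Theta$ is num-effective. On $X'$ we have $2D\ge D+P\ge L^++K_Z$ by \eqref{e-inclusion}, and $\kappa(Z)\ge 0$. Hence $2kD-\epsilon\Theta$ is num-effective on $X'$, and therefore on $X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t-main}]
\emph{Step 1.} We work in the setting of \ref{ss-setting}, with $d=\dim F$. For small $\eta>0$, Theorem \ref{t-nv} shows that both $D$ and $D-2\eta B$ are num-effective. Choose $Q_1,Q_2\equiv 0$ with $\kappa(D+Q_1)=\kn(D)$ and $\kappa(D-2\eta B+Q_2)\ge 0$. Adding $\frac12(Q_1+Q_2)$ to $M$ changes none of $T$, $Y$ and $F^c$. So we may assume that
$$
\kappa(D)=\kn(D)\quad\text{and}\quad\kappa(D-\eta B)\ge 0 .
$$

\emph{Step 2.} Apply Proposition \ref{p-flat}, and let $H$ be the image of $\tilde H$ in $\Aut(F^c)$. Embed $\pi_1(A)$ in $\Lie A\times H$ using the monodromy, and put
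$$
G=(\Lie A\times H)/\pi_1(A).
$$
This is a commutative extension of $A$ by $H$. It is algebraic, because extensions of $A$ by $\mathbb G_m$ and by $\mathbb G_a$ are classified by $\Pic^0(A)$ and $H^1(A,\OO_A)$ in both the analytic and the algebraic category. Applying Proposition \ref{p-flat} (3) to the finite dimensional subrepresentations of $\C[H]$ gives $H^0(G,\OO_G)=\C[H]^H=\C$.

Let $\mathcal R_k$ be the flat bundle on $A\times W'$ with fibre $R_k$. Over $W^0$ it is the pullback of $\E_k$, compatibly with multiplication. Since $W^0$ is large, this identification extends to reflexive hulls, so it is algebraic by GAGA. Now $Y=\Proj\bigoplus\E_k$, while $\Proj\bigoplus\mathcal R_k=(G\times^HF^c)\times W'$. This proves (3).

The divisor $K_Z$ is torsion on $W^0$. For sufficiently divisible $k$, restriction to $F$ therefore gives
\begin{equation}\label{e-invariant}
H^0(X_t,kD)\subseteq H^0(W^0,\E_k)\subseteq H^0(A\times W',\mathcal R_k)=R_k^{\tilde H}.
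\end{equation}
By Step 1, some multiple of $D$ has a non-zero section vanishing along $B$. By \eqref{e-invariant}, it defines an $H$-invariant divisor on $F^c$ which contains $\Supp B_{F^c}$. The connected group $H$ preserves each component of this divisor. Thus $H\subseteq\Aut(F^c,B_{F^c})$.

\emph{Step 3.} We compute $\kappa_\sigma(D)$. We have $D\succeq L_{Y'}+\Theta$. Both summands are nef, and $L_{Y'}$ is ample over $Z'$. Hence
$$
\kappa_\sigma(D)\ge\nu(L_{Y'}+\Theta)\ge d+\dim T.
$$

For the opposite inequality, let $J$ be a very ample divisor on $Z_t$. As in \eqref{e-invariant}, there is a Cartier divisor $J'$ on $A\times W'$ such that
$$
h^0(X_t,kD+J)\le h^0(A\times W',\mathcal R_k(J'))
$$
for all sufficiently divisible $k$. The bundle $\mathcal R_k$ is an iterated extension of $O(k^d)$ line bundles from $\Pic^0(A)$, so the right hand side is $O(k^d)$. Since $D$ is big$/Z$, every divisor on $X_t$ is bounded above, up to linear equivalence, by some $k_0D+J$. It follows that $\nu(P|_{X_t})\le\kappa_\sigma(D|_{X_t})\le d$.

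Finally, $P$ is big on a general complete intersection of dimension $\nu(P)$ in $X$. It is then big on the general fibres of this subvariety over its image in $T$, and these have dimension at least $\nu(P)-\dim T$. So $\kappa_\sigma(D)=\nu(P)\le d+\dim T$.

\emph{Step 4.} By Rosenlicht's theorem, $\C(F^c)^H$ has transcendence degree $d-\delta$. Hence \eqref{e-invariant} gives $\kappa(D|_{X_t})\le d-\delta$. By easy addition and Step 1,
$$
\kn(D)=\kappa(D)\le d-\delta+\dim T.
$$

\emph{Step 5.} We show that a numerically trivial twist of $D$ attains the bound on $X_t$. Let $\phi_1,\dots,\phi_l$ generate the field $\C(F^c)^H$. For large $k$, the space
$$
\{s\in R_k\mid s\phi_i\in R_k\text{ for all }i\}
$$
is non-zero and $\tilde H$-invariant. So it contains an eigenvector $s_1$.

Let $r=\dim R_k$, and list the weights $\chi_1,\dots,\chi_r$ of $R_k$ with multiplicity, where $\chi_1$ is the weight of $s_1$. Since $\tilde H$ is commutative, each $\chi_i$ is the weight of an eigenvector $s_i$. Put $s=s_1\cdots s_r\ne 0$. The elements $s,s\phi_1,\dots,s\phi_l$ of $R_{kr}$ are eigenvectors of weight $\det R_k$. They define parallel sections of $\E'_{kr}\otimes(\det\E'_k)^{-1}$ on the variety $\hat Z$ from the proof of Proposition \ref{p-flat}.

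Iitaka dimension is invariant under surjective pullback. So \eqref{e-inclusion} and $\kappa(Z)\ge 0$ give
$$
\kappa\big((D-\tfrac{1}{kr}\lambda_k)|_{X_t}\big)\ge d-\delta .
$$
By \ref{ss-notation}, $-\frac1{kr}\lambda_k$ is $\Q$-linearly equivalent to some $Q\equiv 0$ over a dense open subset of $T$. There are only countably many $k$, so these twists can be fixed before the very general point $t$ is chosen. Thus $D+Q$ has Iitaka dimension at least $d-\delta$ on the generic fibre of $X\to T$. Consequently
$$
\kappa(D+Q+c\,\Theta)\ge d-\delta+\dim T\quad\text{for } c\gg 0.
$$

\emph{Step 6.} By Theorem \ref{t-nv}, there are $Q'\equiv 0$ and $\epsilon>0$ with $\kappa(D+Q'-\epsilon\Theta)\ge 0$. Since
$$
\epsilon(D+Q+c\,\Theta)+c(D+Q'-\epsilon\Theta)\equiv(c+\epsilon)D,
$$
we obtain $\kn(D)\ge d-\delta+\dim T$. This completes the proof of (1).

By \ref{ss-mm}, the minimal model is numerically good exactly when $\delta=0$. As $H$ is connected and acts faithfully, this means that $H$ is trivial. This proves (2).
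\end{proof}

\begin{rem}\label{r-unique}
The group $G$ can be recovered from $Y_A=G\times^HF^c$ and the relatively ample line bundle $\mathcal L$ defined by $R_m$. Let $G_1$ be the largest subgroup without non-constant regular functions in the stabiliser of the class of $\mathcal L$ in $\Aut^0(Y_A)$. It is commutative and contains $G$. It acts on $A$ by translations. The kernel of this action acts faithfully on the polarised variety $F^c$, so it is linear. Then $G_1/G$ is affine and has only constant functions, hence $G_1=G$. In particular, $H$ does not depend on the twist chosen in Step 1.
\end{rem}

\begin{proof}[Proof of Corollary \ref{c-main}]
A non-trivial connected linear group contains $\mathbb G_a$ or $\mathbb G_m$. So $H$ is trivial, and Theorem \ref{t-main} applies. A variety with a non-trivial action of one of these groups is ruled. If $M=0$, then $(F^c,B_{F^c})$ is a klt pair with ample log divisor, and its automorphism group is finite.
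\end{proof}

\begin{proof}[Proof of Theorem \ref{t-general}]
\emph{Step 1.} By \cite{HM}, the map $X\bir Z$ is a proper morphism over a dense open subset of $Z$. By \cite{GHS}, $Z$ is not uniruled. The fibre $F$ is rationally connected with rational singularities, so numerically trivial divisors on $F$ are torsion. This proves (1).

\emph{Step 2.} Assume that $D|_F$ is semi-ample. Then $D$ is semi-ample over a dense open subset of $Z$. Flattening the associated contraction, we obtain a birational morphism $\pi\colon X_1\to X$ from a normal variety and an equidimensional contraction $q\colon X_1\to S$ over $Z$. Here $S$ is smooth, and $\pi$ is an isomorphism along the generic fibre of $q$.

By Zariski's lemma, a nef divisor on $X_1$ which is torsion on the generic fibre of $q$ is $\Q$-linearly a pullback from $S$. In particular this applies to $\pi^*D$. The canonical bundle formula for generalised pairs \cite[Theorem 1.4]{Fi} says that the moduli part of such a fibration descends to a nef divisor on a higher model of $S$. Replace $S$ by a sufficiently high model, and $X_1$ by the normalised main component of the base change. We get
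$$
\pi^*D\sim_\Q q^*(K_S+B_S+M_S),
$$
where $M_S$ is nef and the discriminant $B_S$ has simple normal crossing support and coefficients less than one.

\emph{Step 3.} Write $B_S=B_S^+-B_S^-$ as the difference of its positive and negative parts. Suppose that some divisor on $X_1$ over a prime divisor $\Gamma\subset S$ is not $\pi$-exceptional. Then the lc threshold of $q^*\Gamma$ over the generic point of $\Gamma$ is at most one, so $\Gamma$ is not a component of $B_S^-$. Thus $q^*B_S^-$ is $\pi$-exceptional.

The pair $(S,B_S^++M_S)$ is generalised klt, and its log divisor $D_S$ satisfies
$$
q^*D_S\sim_\Q\pi^*D+q^*B_S^-.
$$
It follows that $D_S$ is big$/Z$, that its ample model on the fibre is $F^c$, and that $\kappa_\sigma(D_S)=\kappa_\sigma(D)$. If $Q\equiv 0$ on $X$ and $\kappa(D+Q)\ge 0$, then $Q$ is torsion on the generic fibre of $q$, so it comes from $S$. Hence $\kn(D_S)=\kn(D)$. Now (2) follows from Theorem \ref{t-main} and \ref{ss-mm}.
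\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples and the rationally connected case}

Theorem \ref{t-main} gives $\kn(D)\ge\dim F+\kappa(Z)-\delta$. The first example shows that nothing more can be said about $H$ or $\delta$.

\begin{exa}
Let a connected commutative linear group $H$ act faithfully on a smooth variety $F$. Choose an extension $G$ of an abelian variety $A$ by $H$ with $H^0(G,\OO_G)=\C$. For instance, take a product of non-trivial $\mathbb G_a$-extensions and non-torsion $\mathbb G_m$-extensions of elliptic curves. Put $X=G\times^HF$ and $Z=A$.

An $H$-linearised ample divisor $N$ on $F$ induces a relatively ample divisor $N_X$ on $X$. The direct images of its multiples are iterated extensions of elements of $\Pic^0(A)$. So $N_X$ is nef of numerical dimension $\dim F$. Since $K_X$ is induced by $K_F$, the divisor $M=cN_X-K_X$ is nef for $c\gg 0$. For the pair $(X,M)$ we have $D=cN_X$ and $T$ is a point. By Remark \ref{r-unique}, the group in Theorem \ref{t-main} is the given $H$. Taking $F=(\PP^1)^d$ realises every value $0\le\delta\le d$.
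\end{exa}

The abelian varieties in Theorem \ref{t-main} need not be visible in the Albanese variety of $Z$, and they may vary in moduli.

\begin{exa}
Let $g\colon Z\to\PP^1$ be an elliptic K3 surface with fibre class $C$. Since $R^1g_*\OO_Z=\OO(-2)$, there is an extension
$$
0\to\OO_Z(2C)\to\E\to\OO_Z\to 0
$$
which does not split on the smooth fibres. The bundle $\E$ is nef. Let $X=\PP(\E)$, with tautological class $\xi$, and put $M=3\xi$. Then $X$ is simply connected, and $D=K_X+M=\xi+2C$ is nef and ample$/Z$. We have $D^3=0$ and $D^2\not\equiv 0$, so $\kappa_\sigma(D)=2$. On a general fibre of $X\to\PP^1$, the divisor $\xi$ has Iitaka dimension zero, so $\kn(D)=1$. Here $T=\PP^1$ and $H=\mathbb G_a$.
\end{exa}

The assumption that $Z$ is not uniruled cannot be dropped. Let $X=Z$ be the blowup of $\PP^2$ in nine very general points, and let $M=-2K_X$. Then $\kn(D)=0$ and $\kappa_\sigma(D)=1$, although $F$ is a point.

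By Theorem \ref{t-general}, numerical abundance for generalised klt pairs can fail in only two ways: on the rationally connected fibres, as in this last example, or through a non-trivial group $H$. We have computed $\kn(D)$ whenever $D$ is semi-ample on those fibres. We do not have a formula for $\kn(D)$ when it is not, and we do not classify the failures on rationally connected varieties.

%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AK} D. Abramovich, K. Karu; \emph{Weak semistable reduction in characteristic 0.} Invent. Math. 139 (2000), 241--273.

\bibitem{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. M$^{\rm c}$Kernan; \emph{Existence of minimal models for varieties of log general type.} J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{BC} C. Birkar, J. A. Chen; \emph{Varieties fibred over abelian varieties with fibres of log general type.} Adv. Math. 270 (2015), 206--222. arXiv:1311.7396.

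\bibitem{BZ} C. Birkar, D.-Q. Zhang; \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs.} Publ. Math. IH\'ES 123 (2016), 283--331.

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell; \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension.} J. Algebraic Geom. 22 (2013), 201--248.

\bibitem{Br} M. Brion; \emph{Homogeneous bundles over abelian varieties.} J. Ramanujan Math. Soc. 27 (2012), 91--118.

\bibitem{CKP} F. Campana, V. Koziarz, M. P\u{a}un; \emph{Numerical character of the effectivity of adjoint line bundles.} Ann. Inst. Fourier 62 (2012), 107--119.

\bibitem{CH} J. Cao, A. H\"oring; \emph{A decomposition theorem for projective manifolds with nef anticanonical bundle.} J. Algebraic Geom. 28 (2019), 567--597.

\bibitem{CP} J. Cao, M. P\u{a}un; \emph{Kodaira dimension of algebraic fiber spaces over abelian varieties.} Invent. Math. 207 (2017), 345--387.

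\bibitem{Ch} P. Chaudhuri; \emph{Semiampleness for generalized pairs.} arXiv:2209.01452.

\bibitem{DPS} J.-P. Demailly, T. Peternell, M. Schneider; \emph{Compact complex manifolds with numerically effective tangent bundles.} J. Algebraic Geom. 3 (1994), 295--345.

\bibitem{De} Y. Deng; \emph{A note on the Simpson correspondence for semistable Higgs bundles.} Pure Appl. Math. Q. 17 (2021).

\bibitem{Fi} S. Filipazzi; \emph{On a generalized canonical bundle formula and generalized adjunction.} Ann. Sc. Norm. Super. Pisa Cl. Sci. 21 (2020). arXiv:1807.04847.

\bibitem{Fu} O. Fujino; \emph{Direct images of relative pluricanonical bundles.} Algebr. Geom. 3 (2016), 50--62, and corrigendum in the same volume.

\bibitem{GHS} T. Graber, J. Harris, J. Starr; \emph{Families of rationally connected varieties.} J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem{GGK} D. Greb, H. Guenancia, S. Kebekus; \emph{Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups.} Geom. Topol. 23 (2019), 2051--2124.

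\bibitem{HM} C. D. Hacon, J. M$^{\rm c}$Kernan; \emph{On Shokurov's rational connectedness conjecture.} Duke Math. J. 138 (2007), 119--136.

\bibitem{HL} J. Han, W. Liu; \emph{On numerical nonvanishing for generalized log canonical pairs.} Doc. Math. 25 (2020), 93--123.

\bibitem{Hu} Z. Hu; \emph{Log canonical pairs over varieties with maximal Albanese dimension.} arXiv:1801.00739.

\bibitem{Ko} J. Koll\'ar; \emph{Higher direct images of dualizing sheaves II.} Ann. of Math. 124 (1986), 171--202.

\bibitem{K+} J. Koll\'ar et al.; \emph{Flips and abundance for algebraic threefolds.} Ast\'erisque 211 (1992).

\bibitem{LP1} V. Lazi\'c, T. Peternell; \emph{On generalised abundance, I.} Publ. Res. Inst. Math. Sci. 56 (2020), 353--389.

\bibitem{LP2} V. Lazi\'c, T. Peternell; \emph{On generalised abundance, II.} Peking Math. J. 3 (2020), 1--46.

\bibitem{Na} N. Nakayama; \emph{Zariski-decomposition and abundance.} MSJ Memoirs 14 (2004).

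\bibitem{OA1} OpenAI; \emph{Log abundance in characteristic zero.} Preprint, 24 September 2026, github.com/openai/math.

\bibitem{OA2} OpenAI; \emph{Minimal models and Mori fibre spaces for generalized log canonical $\Q$-pairs.} Preprint, 24 September 2026, github.com/openai/math.

\bibitem{OA3} OpenAI; \emph{Numerical semiampleness of nef adjoint divisors.} Preprint, 3 October 2026, github.com/openai/math.

\bibitem{PS} M. Popa, C. Schnell; \emph{On direct images of pluricanonical bundles.} Algebra Number Theory 8 (2014), 2273--2295.

\bibitem{Sc} C. Schnell; \emph{Weak positivity via mixed Hodge modules.} Contemp. Math. 647 (2015), 129--137.

\bibitem{Si} C. Simpson; \emph{Higgs bundles and local systems.} Publ. Math. IH\'ES 75 (1992), 5--95.

\bibitem{Vi} E. Viehweg; \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces.} Adv. Stud. Pure Math. 1 (1983), 329--353.

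\end{thebibliography}

\end{document}
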